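\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\ind}{\operatorname{\mathsf{ind}}}
\newcommand{\rk}{\operatorname{\mathsf{rk}}}
\newcommand{\Br}{\operatorname{\mathsf{Br}}}
\newcommand{\Nrd}{\operatorname{\mathsf{Nrd}}}
\newcommand{\CH}{\operatorname{\mathsf{CH}}}
\newcommand{\Gr}{\operatorname{\mathsf{Gr}}}
\newcommand{\car}{\operatorname{\mathsf{char}}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\leq}{\leqslant}
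\renewcommand{\geq}{\geqslant}

\begin{document}
\title{The values of the hermitian $u$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every division algebra with involution in characteristic different from $2$ acquires any prescribed hermitian $u$-invariant $m\geq3$ over a suitable field extension, while remaining a division algebra. Only the three cases where hermitian forms reduce to quadratic forms have to be excluded. For orthogonal involutions we determine the exact list of values over fields with $\I^3=0$. The symplectic or unitary $u$-invariants of independent algebras can be prescribed simultaneously.

\medskip\noindent
{\sc Classification} (MSC 2020): 11E39, 11E81, 14C25, 16K20, 16W10
\end{abstract}

\maketitle

\section{Introduction}

All fields in this article have characteristic different from $2$. I.~Kaplansky conjectured that the $u$-invariant $u(F)$, the largest dimension of an anisotropic quadratic form over a field $F$, is a power of $2$ whenever it is finite. It is never $3$, $5$ or $7$. However, A.~Merkurjev \cite{Mer91} realised every even number by a field with $\I^3=0$, where $\I$ stands for the fundamental ideal of the Witt ring. O.~Izhboldin \cite{Izh01} obtained the value $9$, and A.~Vishik \cite{Vis09} the values $2^r+1$ for $r\geq3$. Recent work of N.~Karpenko gives all numbers not of the form $2^r-1$ or $2^r-3$; see also \cite[Corollary 8]{GS26}.

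The same problem can be posed for hermitian forms over a division algebra $D$ with involution. According to the type of the involution, the largest rank of an anisotropic form is the orthogonal $u$-invariant $u^+(D)$, the symplectic $u$-invariant $u^-(D)$ or the unitary $u$-invariant $u(D/F)$; see \cite[Chap.~9]{Pfi95} and \cite{Mah05}. Work on these invariants has concentrated on upper bounds and on special fields \cite{Mah05,PS13,Wu18,BB25}. K.J.~Becher and F.K.~Bing\"ol \cite{BB24} proved that $u^+(Q)\leq 2\lceil u(F)/4\rceil+3$ for a quaternion algebra $Q$ over a field $F$ with $\I^3F=0$, and they found an example of this kind with $u^+(Q)=5$.

Here we ask which values are possible at all, and we do so for an arbitrary algebra given in advance. There are three \emph{classical cases}, in which a hermitian form is described by a quadratic form: a field with the identity, a quadratic field extension with its conjugation, and a quaternion algebra with its canonical involution. In these cases the value $3$ does not occur. We show that in all other cases there are no gaps: for every $m\geq3$ there is an extension of the base field over which $D$ is still a division algebra and has hermitian $u$-invariant $m$. There is no restriction on the index of $D$ or, in the unitary case, on its exponent.

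For each type we obtain more. Theorem~\ref{T:orth} says that the values of $u^+(D)$ over extensions with $\I^3=0$ which preserve the index are precisely $3,4,\dots,\infty$ if $\deg D$ is $2$ or $4$, and $2,3,\dots,\infty$ if $\deg D\geq8$. For the other two types the values $1$ and $2$ occur as well. Moreover, by Theorem~\ref{T:symp} and Theorem~\ref{T:unit}, the values can be prescribed simultaneously on any independent family of algebras. In characteristic $0$ this is achieved over fields with $\I^5=0$ in the symplectic case and with $\I^4=0$ in the unitary case. In particular, there is a single field over which every positive integer is the symplectic $u$-invariant of a biquaternion algebra. In Theorem~\ref{T:pairs} we prescribe $u^+(D)$ and $u^-(D)$ together, subject to $u^+(D)>5u^-(D)$. In the classical cases our method gives only $1$, $\infty$ and the even numbers.

Our fields are towers of function fields, as in \cite{Mer91}. The varieties which make a hermitian form isotropic are not quadrics, and the difficulty is to keep a generic form anisotropic. To do so, we embed the whole tower into an auxiliary \emph{test field} over which $D$ falls into a classical case. There an isotropic vector over $D$ accounts for several hyperbolic planes at once. This leaves enough room to deduce all values of $m$ from a statement on forms of even rank.

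In Section~\ref{S:forms} we set up this reduction. Section~\ref{S:index} controls the index of $D$ by the formula of Merkurjev, Panin and Wadsworth \cite{MPW}. The test fields are constructed in Section~\ref{S:test}, using a one-parameter deformation of Morava $K$-theory. This owes much to the study of Morava motives of quadrics in \cite{SS21}, \cite{GLPS24} and \cite{LS25}, where these motives are shown to be insensitive to function fields of large quadrics. In Section~\ref{S:chow} we treat positive characteristic by Vishik's method of rational cycles \cite{Vis07,Vis09}, in the form due to R.~Fino \cite{Fin13}. The towers are studied in Section~\ref{S:towers}, and the last two sections contain the main results.

We refer to \cite{EKM08} for quadratic forms, to \cite{Knu91} for hermitian forms and to \cite{BOI} for involutions. The set of positive integers is denoted by $\nat^+$. For a variety $Y$ we write $\ov Y$ for its extension to an algebraic closure.

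\section{Hermitian forms and their varieties}\label{S:forms}

Let $(D,\gamma)$ be an $F$-division algebra with involution. Thus the center $K$ of $D$ is either $F$, in which case $\gamma$ is orthogonal or symplectic, or a quadratic field extension of $F$ on which $\gamma$ acts non-trivially, in which case $\gamma$ is unitary. Set $d=\deg D$. For a field extension $L/F$ we write $D_L=D\otimes_FL$.

A \emph{form of rank $r$} over $D_L$ is a non-degenerate hermitian form on $D_L^r$ with respect to $\gamma\otimes\mathrm{id}_L$. The supremum of the ranks of the anisotropic forms over $D$ is $u^+(D)$, $u^-(D)$ or $u(D/F)$, according to the type of $\gamma$.

For a form $h$ of rank $r\geq2$ over $D_L$, let $X(h)$ be the $L$-variety whose points over an extension $L'/L$ are the totally isotropic submodules of $D_{L'}^r$ isomorphic to $D_{L'}$. If $D_{L'}$ is a division algebra, then $X(h)(L')\neq\emptyset$ means that $h_{L'}$ is isotropic. Unless $r=2$ and $\gamma$ is orthogonal, $X(h)$ is a twisted flag variety; see \cite{MPW}. Twisted flag varieties are geometrically integral, and they are rational as soon as they have a rational point \cite[Theorem 21.20]{Bor91}.

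Note that $X(h)(L')\neq\emptyset$ if $\gamma$ is symplectic and $D_{L'}$ is split, and also if $\gamma$ is unitary and $K$ embeds into $L'$ over $F$.

We call an extension $E_0/F$ a \emph{reducing field} for $(D,\gamma)$ if $K\otimes_FE_0$ is a field and $\ind D_{E_0}$ equals $2$ for symplectic $\gamma$ and $1$ otherwise. Let $\Delta$ be the division algebra Brauer equivalent to $D_{E_0}$, endowed with its standard involution. We set $s=\dim_{E_0}\Delta$ and $\delta=d/\deg\Delta$, and we define $\nu$ by $2^\nu=8s$:
\[
\begin{array}{l|l|c|c|c}
\gamma&\Delta&s&\delta&\nu\\ \hline
\text{orthogonal}&E_0&1&d&3\\
\text{unitary}&\text{quadratic field extension}&2&d&4\\
\text{symplectic}&\text{quaternion division algebra}&4&d/2&5
\end{array}
\]
The classical cases are those where $\delta=1$.

A hermitian form $g$ over $\Delta_L$ gives a quadratic form $q_g:x\mapsto g(x,x)$ over $L$ of dimension $s\cdot\rk g$. If $\rk g\geq 1$, then $q_g$ is anisotropic if and only if $\Delta_L$ is a division algebra and $g$ is anisotropic.

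Let $L/E_0$ be such that $\Delta_L$ is a division algebra. We fix a hermitian Morita equivalence over $E_0$ \cite[Chap.~I, \S9]{Knu91}. It gives a bijection $h\mapsto h^\flat$ between the isometry classes of forms of rank $r$ over $D_L$ and those of hermitian forms of rank $r\delta$ over $\Delta_L$, compatible with scalar extension. If $\gamma$ is symplectic, then forms with respect to an orthogonal involution on $D$ correspond in the same way to skew-hermitian forms over $\Delta_L$. The following applies in both situations.

\begin{lem}\label{L:morita}
Let $h$ have rank $r\geq 2$. Then $X(h)(L)\neq\emptyset$ if and only if the anisotropic part of $h^\flat$ has rank at most $(r-2)\delta+1$.
\end{lem}
\begin{proof}
Totally isotropic submodules isomorphic to $D_L$ correspond to totally isotropic $\Delta_L$-subspaces of dimension $\delta$. These exist if and only if the anisotropic part has rank at most $(r-2)\delta$. That rank is congruent to $(r-2)\delta$ modulo $2$.
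\end{proof}

Let $H_m$ be the affine $F$-space of hermitian $m\times m$ matrices over $(D,\gamma)$. Its generic point defines the \emph{generic form of rank $m$}, over the purely transcendental extension $F(H_m)$ of $F$.

\begin{lem}\label{L:generic}
Let $h'$ be a form of rank $m$ over $D_E$ for some extension $E/F$. There exist a purely transcendental extension $L/E$ and an $F$-embedding $F(H_m)\to L$ under which the generic form becomes isometric to $h'_L$.
\end{lem}
\begin{proof}
Let $M$ be a matrix of $h'$. Over an algebraic closure of $E$, all invertible hermitian matrices are congruent. Hence the morphism $x\mapsto\gamma(x)^tMx$ from the affine $E$-space $\mathbb{M}_m(D_E)$ to $(H_m)_E$ is dominant. Take for $L$ the function field of its source.
\end{proof}

\section{Index reduction}\label{S:index}

We need two consequences of Merkurjev's index reduction theorem.

\begin{thm}\label{T:merkurjev}
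Let $B$ be a central $F$-division algebra and $q$ a non-degenerate quadratic form over $F$. Then $B_{F(q)}$ is a division algebra in each of the following cases:
\begin{enumerate}[$(a)$]
\item $\deg B=2^k$ and $\dim q\geq2k+3$.
\item $q$ is an $n$-fold Pfister form with $n\geq3$.
\end{enumerate}
\end{thm}
\begin{proof}
See \cite{Mer91} or \cite[Section 30]{EKM08}.
\end{proof}

\begin{prop}\label{P:index}
Let $m\in\nat^+$ and let $h$ be a form of rank $m+1$ over $(D,\gamma)$, where $d\geq2$. Set $X=X(h)$.
\begin{enumerate}[$(a)$]
\item If $\gamma$ is symplectic, then $\ind B_{F(X)}=\ind B$ for every central simple $F$-algebra $B$.
\item If $\gamma$ is orthogonal, and if $m\geq3$, or $m=2$ and $d\geq8$, then $D_{F(X)}$ is a division algebra.
\end{enumerate}
\end{prop}
\begin{proof}
Let $G$ be the symplectic group or the spin group of $h$, and write $\ov X=\ov G/P$. By the index reduction formula \cite[Part I, Section 4]{MPW},
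\[
\ind B_{F(X)}=\gcd_\psi\big(n_\psi\cdot\ind(B\otimes_FA_\psi)\big).
\]
Here $\psi$ runs over the characters of the center of $\ov G$, and $A_\psi$ is the Tits algebra of $\psi$. We have $n_0=1$, and in general $n_\psi$ is a multiple of the greatest common divisor of the dimensions of the representations of $P$ with central character $\psi$.

Note that $d$ is a power of $2$, and set $r=(m-1)d/2$. The Weyl group of a Levi subgroup of $P$ is $S_d\times W'$, where $W'$ has type $\mathsf C_r$ in $(a)$, and type $\mathsf D_r$ with $r\geq2$ in $(b)$. It acts in the usual way on the weights, which we write as $(x,y)\in\mathbb Q^d\times\mathbb Q^r$. The dimension of a representation of $P$ is a sum of cardinalities of orbits of its weights.

Let $\psi$ be the character of the standard representation. Then $A_\psi\sim D$, and the weights in question are integer vectors with odd coordinate sum. We claim that $d$ divides the cardinality of each such orbit.

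If $x$ has odd sum, then some value occurs in $x$ an odd number $k$ of times. The cardinality of the orbit is a multiple of $\binom dk=\frac dk\binom{d-1}{k-1}$, hence of $d$. If $y$ has odd sum, then some non-zero absolute value occurs in $y$ an odd number $k$ of times. Sign changes contribute a factor $2$, so the cardinality is a multiple of $2\binom rk$. This is a multiple of $d$, because $d/2$ divides $r$.

Thus $d$ divides $n_\psi$. As $\ind B$ divides $d\cdot\ind(B\otimes_FD)$, this proves $(a)$.

In $(b)$ there remain the two half-spin characters. For these, all coordinates of $y$ are non-zero, so $2^{r-1}$ divides $n_\psi$. If $m\geq3$, then $2^{r-1}\geq2^{d-1}\geq d$. If $m=2$ and $d\geq8$, then $2^{r-1}=2^{d/2-1}\geq d$. Hence for $B=D$ all terms in the formula are multiples of $d$.
\end{proof}

\section{Test fields}\label{S:test}

In this section and the next, $E_0$ is a field, and $\Delta$ is either $E_0$, a quadratic field extension of $E_0$, or an $E_0$-quaternion division algebra. Again $s=\dim_{E_0}\Delta$ and $2^\nu=8s$. We fix an even number $N\geq2$, and we set $c=N$ if $s=1$ and $c=sN+1$ otherwise. Note that $c<s(N+1)$.

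\begin{thm}\label{T:test}
There exist an extension $E/E_0$, a hermitian form $g$ of rank $N$ over $\Delta_E$ and a class $\TT$ of field extensions of $E$ such that the following hold:
\begin{enumerate}[$(a)$]
\item $\TT$ contains $E$ and is closed under purely transcendental extensions and under unions of chains.
\item $q_g$ is anisotropic over every field in $\TT$.
\item Every $L\in\TT$ is contained in some $L'\in\TT$ with $u(L')\leq c$. If $s=1$ or $\car E_0=0$, then one can further achieve that $\I^\nu L'=0$.
\end{enumerate}
\end{thm}

Given $(a)$, property $(c)$ follows by iteration once we know that $L\in\TT$ implies $L(q)\in\TT$ for all non-degenerate quadratic forms $q$ over $L$ with $\dim q>c$ and, for the last assertion, for all $\nu$-fold Pfister forms $q$. This is what we check in each case.

\begin{proof}[Proof for $N=2$ and for $s=1$]
For $N=2$, take $E=E_0(t)$ and $g=\la1,-t\ra$, and let $\TT$ consist of the extensions over which $q_g$ is anisotropic. Since $q_g$ is a Pfister form of dimension $2s$, the Subform Theorem shows that it stays anisotropic over the function field of any form of larger dimension.

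For $s=1$ and $N\geq4$ we follow \cite{Mer91}. Let $B$ be a tensor product of $N/2-1$ quaternion algebras whose slots are independent variables, and let $E$ be generated over $E_0$ by these variables. There is an $N$-dimensional form $g$ over $E$ with even Clifford algebra $B\times B$. Let $\TT$ consist of the extensions over which $B$ is a division algebra. Then $(a)$ and $(b)$ hold, and $(c)$ follows from Theorem~\ref{T:merkurjev}.
\end{proof}

From now on let $s\in\{2,4\}$ and $N\geq4$. Let $H$ be the affine space of hermitian forms on $\Delta^N$, let $E=E_0(H)$, and let $g$ be the generic form. For the rest of this section we assume that $\car E_0=0$.

Let $R=\mathbb F_2[[t]]$. There is a $2$-typical formal group law $\Phi$ over $R$ whose $2$-series is $[2](x)=\Phi(tx^s,x^{2s})$; it is obtained by specialising the Araki generators \cite[Appendix A2.2]{Rav86}. By the Weierstrass Preparation Theorem, applied in the variable $x^s$, there is a uniformiser $v$ of $R$ such that
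\begin{equation}\label{E:2series}
[2](x)=x^s(x^s+v)\cdot\varepsilon(x)\qquad\text{with }\varepsilon\in R[[x]]^\times.
\end{equation}

Let $\Omega$ be algebraic cobordism \cite{LM07} and $\mathbb L$ the Lazard ring. We set $A=\Omega\otimes_{\mathbb L}R$, where $\mathbb L\to R$ classifies $\Phi$. This is an ungraded oriented cohomology theory with $A(\operatorname{Spec} L)=R$ for all fields $L$ of characteristic $0$. It has homotopy invariance, the projective bundle formula and the right exact localisation sequence. On cellular varieties it is free over $R$, invariant under field extension, and satisfies the K\"unneth formula.

For a smooth projective quadric or a projective space $Z$, let $B(Z)$ denote the image of $A(Z)\to A(\ov Z)$. We write $\pt\in A(\ov Z)$ for the class of a point, $\eta$ for the class of a hyperplane section, and $w=\eta^s$.

Suppose that $Z$ is the quadric of an $n$-dimensional form. Let $k=\lfloor n/2\rfloor$, and let $l\in A(\ov Z)$ be the class of a linear subspace of dimension $k-1$. The push-forward of $l$ to $\PP^{n-1}$ is $\eta^{n-k}$. By the self-intersection formula we get
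\begin{equation}\label{E:quadric}
[2](\eta)\cdot l=\eta^{n-k},\qquad\eta^{k-1}l=\pt,\qquad\eta^kl=0.
\end{equation}
We set $e=N/2-1$. Then $e\geq1$.

\begin{lem}\label{L:point}
Let $Z$ be the quadric of a form of dimension at least $sN+2$ or of a $\nu$-fold Pfister form. Then $\pt\in B(Z)+v^eA(\ov Z)$.
\end{lem}
\begin{proof}
In the first case we have $k-1\geq s(e+1)$. Since $w^{e+1}\equiv v^ew$ modulo $w(w+v)$, it follows from \eqref{E:2series} that $\eta^{k-1}\in[2](\eta)R[\eta]+v^eR[\eta]$. Multiplying by $l$ and using \eqref{E:quadric} gives the claim.

In the second case, the motive of $Z$ is a sum of shifted Rost motives. By \cite[Theorem 3.5]{VY07}, the image of $\Omega(Z)\to\Omega(\ov Z)$ contains $J\cdot\Omega(\ov Z)$, where $J$ is the Landweber ideal $(2,v_1,\dots,v_{\nu-2})$ of $\mathbb L$. This ideal is generated by the coefficients of $x^j$ for $j\leq2^{\nu-2}=2s$ in the universal $2$-series. By \eqref{E:2series}, the coefficient of $x^{2s}$ maps to a unit of $R$. Hence $B(Z)=A(\ov Z)$.
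\end{proof}

Let $Y$ be the quadric of $q_g$.

\begin{lem}\label{L:stable}
Let $Z$ be a smooth projective quadric of positive dimension or a projective space over an extension $L/E$. If $\pt\in B(Z)+v^eA(\ov Z)$, then
\[B(Y_{L(Z)})\subseteq B(Y_L)+v^eA(\ov Y).\]
\end{lem}
\begin{proof}
Write $\pt=\ov\beta+v^e\beta'$ with $\beta\in A(Z)$ and $\beta'\in A(\ov Z)$. By localisation, any $y\in A(Y_{L(Z)})$ is the restriction of some $\alpha\in A(Y_L\times Z)$.

The pull-backs $A(\ov Z)\to R$ to the generic point and to a closed point coincide, since both fix $1$ and kill the classes of positive codimension. Let $p$ be the projection to $Y$. By the K\"unneth formula we obtain that
\[
\ov y=p_*\big(\ov\alpha\cdot(1\times\pt)\big)=\ov{p_*\big(\alpha\cdot(1\times\beta)\big)}+v^e\,p_*\big(\ov\alpha\cdot(1\times\beta')\big).\qedhere
\]
\end{proof}

\begin{lem}\label{L:rational}
We have $B(Y)=R[\eta]$.
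\end{lem}
\begin{proof}
Let $\PP$ be the projective space of $E_0$-lines in $\Delta^N$. Let $\Sigma\subseteq\PP$ be the reduced closed subvariety of the points $x$ with $g'(x,x)=0$ for all $g'\in H$. Over $\PP\smallsetminus\Sigma$, the pairs $(g',x)$ with $g'(x,x)=0$ form a vector bundle, and its generic fibre over $H$ is $Y\smallsetminus\Sigma_E$. Hence $A(\PP)\to A(Y\smallsetminus\Sigma_E)$ is surjective. Therefore $A(Y)$ is spanned by the powers of $\eta$ and the push-forward of $A(\Sigma_E)$.

We describe $\Sigma$ over an algebraic closure. If $s=2$, then $\Delta^N$ becomes $V_+\oplus V_-$ with $\dim V_\pm=N$, and $H$ becomes the space of all pairings between $V_+$ and $V_-$. Thus $\ov\Sigma=\PP(V_+)\sqcup\PP(V_-)$. If $s=4$, then $\Delta^N$ becomes $U\oplus U$ with $\dim U=2N$, and $g'(x,x)$ becomes $b(x_1,x_2)$ for an arbitrary alternating form $b$ on $U$. Thus $\ov\Sigma$ is the Segre variety $\PP^1\times\PP(U)$.

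In both cases $\Sigma$ is a projective bundle over a variety $T$, and its fibres are maximal linear subspaces of the quadric. Here $T=\operatorname{Spec}\Delta$ if $s=2$, and $T$ is the conic of $\Delta$ if $s=4$. All closed points of the conic over $E$ have even degree, and $2=0$ in $R$. So in both cases the image of $A(T_E)\to A(\ov T)$ is $R\cdot1$. The projective bundle formula now gives $B(Y)=R[\eta]+R[\eta]\cdot[\ov\Sigma]$. It remains to show that $[\ov\Sigma]=0$ in $A(\ov Y)$.

Let $s=2$. As $N$ is even, the complementary subspaces $V_+$ and $V_-$ belong to the same family of maximal totally isotropic subspaces. Hence $[\ov\Sigma]=2[\PP(V_+)]=0$.

Let $s=4$. The fibres of $\ov\Sigma$ define a morphism $f:\PP^1\to\mathcal G$ to a component $\mathcal G$ of the maximal orthogonal Grassmannian of $q_g$ over $\ov E$. The class $[\ov\Sigma]$ is the image of $f_*(1)$ under the incidence correspondence from $\mathcal G$ to $\ov Y$. The tautological bundle has degree $-2$ on a line in $\mathcal G$, and its pull-back along $f$ is $\mathcal O(-1)^{2N}$. As $\mathcal G$ has exactly one cell in each of the dimensions $0$ and $1$, we get in $\Omega_1(\mathcal G)$ that
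\[f_*(1)=N\cdot[\mathrm{line}]+a\cdot[\PP^1]\cdot\pt\qquad\text{for some }a\in\mathbb Z.\]
The even number $N$ vanishes in $R$. So does $[\PP^1]$, which up to sign is the coefficient of $x^2$ in $[2](x)$. Hence $[\ov\Sigma]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:test} in characteristic $0$]
Let $\TT$ consist of the extensions $L/E$ with
\[\pt\notin B(Y_L)+v^eA(\ov Y).\]
Then $(b)$ holds. The class $\TT$ is closed under unions of chains, since every cobordism cycle is defined over a finitely generated subextension. By Lemma~\ref{L:stable} it is closed under purely transcendental extensions, and together with Lemma~\ref{L:point} this also gives $(c)$.

It remains to show that $E\in\TT$. Here $k=sN/2=s(e+1)$, and $A(\ov Y)$ has the $R$-basis $\eta^i,\eta^il$ for $0\leq i<k$. By Lemma~\ref{L:rational}, \eqref{E:2series} and \eqref{E:quadric}, multiplication by $l$ identifies $A(\ov Y)/B(Y)$ with the following quotient of a polynomial ring:
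\[
R[\eta]\big/\big(w^{e+1},\,w(w+v)\big)=\bigoplus_{j=0}^{s-1}\big(R\,\eta^j\oplus(R/v^eR)\,\eta^jw\big).
\]
The class $\pt$ corresponds to $\eta^{s-1}w^e=v^{e-1}\eta^{s-1}w$. This element is not divisible by $v^e$.
\end{proof}

\section{Test fields in positive characteristic}\label{S:chow}

We keep $s\in\{2,4\}$, $N$, $H$, $E$ and $g$ as above, but now allow any characteristic different from $2$. For an $E$-variety $W$, a class in $\CH(\ov W)$ or $\CH(\ov W)/2$ is called \emph{$L$-rational} if it comes from $W_L$. The following takes the place of Lemmas~\ref{L:point} and~\ref{L:stable}.

\begin{thm}\label{T:fino}
Let $W$ be a twisted flag variety and $Z$ a smooth projective quadric over a field $L$. If $2i<\dim Z$, then every $L(Z)$-rational class in $\CH^i(\ov W)/2$ is $L$-rational.
\end{thm}
\begin{proof}
In characteristic $0$ this is due to Vishik \cite{Vis07}. In general, \cite[Theorem 1.1]{Fin13} gives the statement up to the class of a $2$-torsion element of $\CH(\ov W)$, and this group is torsion-free.
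\end{proof}

Let $W$ be the variety of totally isotropic submodules of $g$ which are free of rank $N/2$. Over $\ov E$, those which contain a fixed totally isotropic free submodule of rank $1$ form a subvariety of $\ov W$. Let $\omega\in\CH(\ov W)/2$ be its class. It does not depend on the fixed submodule.

If $s=2$, then $\ov W$ is the Grassmannian $\Gr(N/2,N)$. The subvariety consists of the subspaces lying between a given line and a given hyperplane, so $\omega$ is a Schubert class of codimension $N-1$.

If $s=4$, then $\ov W$ is the Lagrangian Grassmannian of a symplectic space of dimension $2N$. The subvariety consists of the Lagrangians containing a given isotropic plane. In terms of the Chern classes $c_i$ of the dual tautological bundle, we have
\begin{equation}\label{E:LG}
\CH(\ov W)/2=\mathbb F_2[c_1,\dots,c_N]/(c_1^2,\dots,c_N^2)\qquad\text{and}\qquad\omega=c_{N-1}c_N.
\end{equation}
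In both cases $\omega$ has codimension $sN/2-1$.

\begin{lem}\label{L:omega}
The class $\omega$ is not $E$-rational.
\end{lem}
\begin{proof}
For $M\geq N$, let $G_M$ be the $E_0$-variety of free submodules of rank $N/2$ in $\Delta^M$. The pairs $(g',U)\in H\times G_N$ with $g'|_U=0$ form a vector bundle over $G_N$, and its generic fibre over $H$ is $W$. Hence $\CH(G_N)\to\CH(W)$ is surjective.

Let $s=2$, and let $\tau$ be an $E$-automorphism of $\ov E$ which is non-trivial on $\Delta$. It interchanges the two factors of $\ov{G_N}=\Gr(N/2,N)\times\Gr(N/2,N)$. So it permutes the products of Schubert classes and fixes none of odd codimension. It follows that every $E$-rational element of $\CH^{N-1}(\ov W)$ has the form $x+\tau x$. Now $\tau$ permutes the Schubert basis of $\CH(\ov W)$ and fixes the element representing $\omega$. That element therefore has an even coefficient in $x+\tau x$. Hence $\omega$ is not $E$-rational.

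Let $s=4$, and take $M\geq3N$. The restriction $\CH(G_M)\to\CH(G_N)$ is surjective, because $G_N$ is the zero section of a vector bundle which is open in $G_M$. So every $E$-rational class of codimension $2N-1$ is given by a homogeneous integer polynomial $f(c_1,\dots,c_N)$ which is rational on $G_M$.

Let $T$ be the conic of right ideals of reduced dimension $1$ in $\Delta$, and consider the morphism
\[T\times\Gr(N,M)\to G_M,\qquad(I,U)\mapsto I\otimes U.\]
Over an algebraic closure, the tautological bundle pulls back to the tensor product of $\mathcal O(-1)$ with the tautological bundle of $\Gr(N,M)$. Hence $f$ pulls back to $1\times f+\pt\times\partial f$, where $\partial$ is the derivation given by $\partial c_i=(N-i+1)c_{i-1}$, with $c_0=1$.

We have $\CH(T\times\Gr(N,M))=\CH(T)\otimes\CH(\Gr(N,M))$, and all closed points of $T$ have even degree. Moreover, the $c_i$ satisfy no relations of degree at most $M-N$ on $\Gr(N,M)$. Therefore all coefficients of the polynomial $\partial f$ are even. Since $N$ is even, the coefficient of $c_{N-1}^2$ in $\partial f$ is congruent modulo $2$ to the coefficient of $c_{N-1}c_N$ in $f$. So the latter is even, and \eqref{E:LG} shows that $f$ does not represent $\omega$.
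\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T:test}]
Let $\TT$ consist of the extensions $L/E$ such that $\omega$ is not $L$-rational. Then $(a)$ follows from Lemma~\ref{L:omega} and homotopy invariance. If $q_g$ is isotropic over $L$, then $g_L$ has a totally isotropic free submodule of rank $1$, whether or not $\Delta_L$ is a division algebra. Then $\omega$ is $L$-rational. This shows $(b)$. The quadric of a form of dimension greater than $c$ has dimension greater than $2(sN/2-1)$, so $(c)$ follows from Theorem~\ref{T:fino}.
\end{proof}

\section{Anisotropy in towers of function fields}\label{S:towers}

By a \emph{tower} over a field $F_0$ we mean a well-ordered chain of fields $(F_\alpha)$, with unions at limit ordinals, such that $F_{\alpha+1}=F_\alpha(X_\alpha)$ for a twisted flag variety $X_\alpha$ over $F_\alpha$. We call the $X_\alpha$ its \emph{steps} and the union of the chain its \emph{top}. The top is a regular extension of $F_0$.

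Suppose that we specify a set of kinds of forms, such as the forms of rank $m+1$ over $D$ or the $\nu$-fold Pfister forms. We can pass successively to the function fields of the varieties of all such forms over $F_0$, and repeat this countably many times. Every form of a specified kind over the top is defined at some stage, and hence is isotropic. We say that this tower \emph{kills} the specified forms.

\begin{prop}\label{P:tower}
Let $(D,\gamma)$ be an $F$-division algebra with involution and $E_0$ a reducing field. Let $m\geq2$, and assume that $m$ is even if $\delta=1$. Let $h$ be the generic form of rank $m$. Let $F'$ be the top of a tower over $F_0=F(H_m)$ in which every step $X_\alpha$ is one of the following:
\begin{enumerate}[$(1)$]
\item $X(h')$ for a form $h'$ of rank $m+1$ with respect to $\gamma$.
\item The quadric of an $n$-fold Pfister form with $n\geq\nu$, provided that $\gamma$ is orthogonal or $\car F=0$.
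\item A variety with a rational point over every extension of $F_\alpha$ into which $E_0$ embeds over $F$.
\item $X(h')$ for a form $h'$ of rank at least $5m+2$ with respect to an orthogonal involution on $D$, provided that $\gamma$ is symplectic.
\end{enumerate}
Then $X(h)(F')=\emptyset$. In particular, if $D_{F'}$ is a division algebra, then $h_{F'}$ is anisotropic.
\end{prop}
\begin{proof}
Set $n_0=(m-2)\delta+2$, and let $N$ be the smallest even number with $N\geq n_0$. If $\delta\geq2$, then $N\leq(m-2)\delta+3$. If $\delta=1$, then $N=m$. In both cases
\begin{equation}\label{E:room}
N\leq(m-1)\delta+1\leq m\delta.
\end{equation}
Take $E$, $g$ and $\TT$ as in Theorem~\ref{T:test}. Let $g_1$ be the orthogonal sum of a subform of $g$ of rank $n_0$ and $\delta-1$ hyperbolic planes. Then $\rk g_1=m\delta$. By Lemma~\ref{L:generic}, there exist $L_0\in\TT$ and an $F$-embedding $F_0\to L_0$ with $(h_{L_0})^\flat\simeq(g_1)_{L_0}$.

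We construct a chain of fields $L_\alpha\in\TT$ together with compatible embeddings $F_\alpha\to L_\alpha$. At limit ordinals we take unions. Given $L_\alpha$, we choose $L'\in\TT$ containing it as in Theorem~\ref{T:test}~$(c)$. We claim that $X_\alpha(L')\neq\emptyset$.

In cases $(2)$ and $(3)$ this is clear. Since $u(L')<s(N+1)$, every anisotropic hermitian form over $\Delta_{L'}$ has rank at most $N$. So in case $(1)$ the claim follows from \eqref{E:room} and Lemma~\ref{L:morita}. In case $(4)$ we use the inequality $u^+(\Delta_{L'})\leq\frac54u(L')$ from \cite[Corollary 3.4]{Mah05}. As $u(L')\leq4N+1$, it gives
\[u^+(\Delta_{L'})\leq5N+1\leq5m\delta+1\leq(\rk h'-2)\delta+1,\]
and Lemma~\ref{L:morita} applies again.

It follows that $L_{\alpha+1}=L'(X_\alpha)$ is purely transcendental over $L'$. Hence it belongs to $\TT$, and it contains $F_{\alpha+1}$.

In the end, $F'$ is embedded into some $L\in\TT$ containing $L_0$. Since $g_L$ is anisotropic, the anisotropic part of $(h_L)^\flat$ has rank $n_0>(m-2)\delta+1$. By Lemma~\ref{L:morita} we conclude that $X(h)(L)=\emptyset$.
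\end{proof}

\begin{rem}\label{R:several}
We will use towers over a field $F_0$ obtained by adjoining the coordinates of several independent generic forms. To apply Proposition~\ref{P:tower} to one of them, we replace $F$ by the purely transcendental extension generated by the coordinates of the others. This does not affect the hypotheses of any of the theorems below.
\end{rem}

\section{The orthogonal $u$-invariant over fields with $\I^3=0$}

Let $D$ be a central $F$-division algebra of exponent $2$. We first exclude some small values. We use the discriminant and the Clifford invariant of forms of orthogonal type; the latter takes values in $\Br(F)/\la[D]\ra$. Both are additive and vanish on hyperbolic forms; see \cite[Section 3]{BB24}, which also contains the argument below for $\deg D=2$.

\begin{prop}\label{P:small}
Assume that $\I^3F=0$. Then $u^+(D)\geq2$. If $\deg D\leq4$, then $u^+(D)\geq3$.
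\end{prop}
\begin{proof}
We first show that every $\lambda\in F^\times$ is a norm from a finite splitting field of $D$, and hence a reduced norm of $D$. By Merkurjev's theorem, $D$ is Brauer equivalent to a product of quaternion division algebras $Q_1\otimes\dots\otimes Q_n$, and we argue by induction on $n$. As $\I^3F=0$, we have $\lambda=\Nrd_{Q_1}(z)$, where $z$ lies in a quadratic subfield $M$ of $Q_1$. Then $\I^3M=0$ by \cite[Theorem 34.22]{EKM08}. By induction, $z$ is a norm from a splitting field of $D_M$, and our assertion follows.

Fix an orthogonal involution $\gamma$ on $D$, and let $x\in D^\times$. The symmetric elements form a subspace of dimension greater than $\frac12\dim_FD$. So there is a symmetric $y\neq0$ such that $yx$ is symmetric. The form $\la y,yx\ra$ has discriminant $\Nrd_D(x)F^{\times2}$. Thus every square class is the discriminant of a form of rank $2$. Since $F$ is not quadratically closed, we get $u^+(D)\geq2$.

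Let $\deg D=2$. By the above, there is a form of rank $3$ with trivial discriminant. It is anisotropic, since no form of rank $1$ over a quaternion division algebra has trivial discriminant.

Let $\deg D=4$. By Albert's theorem, $D=(a,b)_F\otimes_FQ$ for some $a,b\in F^\times$ and a quaternion algebra $Q$. We take for $\gamma$ the product of the canonical involutions. Let $h$ have rank $2$ and discriminant $aF^{\times2}$. Both $\la1\ra$ and $\la1,-b\ra\otimes h$ have trivial discriminant and Clifford invariant $(a,b)_F$. So their orthogonal sum has rank $5$ and trivial invariants.

Suppose that its anisotropic part has rank $1$. By \cite[Corollary 15.12]{BOI}, $D$ is then the tensor product of the two components of the Clifford algebra of that part. One of them is split, a contradiction. Hence $u^+(D)\geq3$.
\end{proof}

\begin{thm}\label{T:orth}
Let $D$ be a central $F$-division algebra of exponent $2$, and let $m\in\nat^+\cup\{\infty\}$. The following are equivalent:
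\begin{enumerate}[$(1)$]
\item There is a field extension $F'/F$ with $\I^3F'=0$ such that $D_{F'}$ is a division algebra and $u^+(D_{F'})=m$.
\item Either $m\geq3$, or $m=2$ and $\deg D\geq8$.
\end{enumerate}
\end{thm}
\begin{proof}
$(1\Rightarrow2)$ This is Proposition~\ref{P:small}.

$(2\Rightarrow1)$ Let $m$ be finite. Let $F'$ be the top of a tower over $F(H_m)$ which kills the $3$-fold Pfister forms and the forms of orthogonal type of rank $m+1$ over $D$. By Theorem~\ref{T:merkurjev} and Proposition~\ref{P:index}, $D_{F'}$ is a division algebra. By construction, $\I^3F'=0$ and $u^+(D_{F'})\leq m$. Any splitting field of $D$ is a reducing field, and $\delta=d\geq2$. So the generic form of rank $m$ is anisotropic over $F'$, by Proposition~\ref{P:tower}.

For $m=\infty$, we adjoin generic forms of all even ranks and kill only the $3$-fold Pfister forms. The same argument shows that all these generic forms stay anisotropic.
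\end{proof}

\section{The symplectic and the unitary $u$-invariant}

For these two types, a suitable reducing field for one algebra makes all forms of rank at least $2$ over the other algebras isotropic. This allows us to treat families. In the next two theorems, the independence hypothesis is void for a single algebra.

\begin{thm}\label{T:symp}
Let $(D_i)_{i\in J}$ be a family of central $F$-division algebras of exponent $2$ whose Brauer classes are linearly independent over $\mathbb F_2$. For $i\in J$ let $m_i\in\nat^+\cup\{\infty\}$, and assume that $m_i$ is not an odd number greater than $1$ if $\deg D_i=2$. Then there is a field extension $F'/F$ which preserves the index of every central simple $F$-algebra and satisfies
\[u^-\big((D_i)_{F'}\big)=m_i\qquad\text{for all }i\in J.\]
If $\car F=0$, then one can further achieve that $\I^5F'=0$.
\end{thm}
\begin{proof}
Fix a symplectic involution on each $D_i$. We adjoin to $F$ a generic form of rank $m_i$ over $D_i$ if $m_i$ is finite, and generic forms of all even ranks over $D_i$ otherwise. Over the resulting field, take a tower which kills the forms of rank $m_i+1$ over $D_i$ for all $i$ with $m_i<\infty$. If $\car F=0$, let it also kill the $5$-fold Pfister forms. Let $F'$ be its top.

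All indices are preserved, by Theorem~\ref{T:merkurjev} and Proposition~\ref{P:index}. By construction $u^-((D_i)_{F'})\leq m_i$, and for $m_i=1$ equality is obvious.

Let now $m_i\geq2$, and let $h$ be one of the generic forms over $D_i$. We enlarge $F$ as in Remark~\ref{R:several}. We then pass successively to the function fields of the Severi--Brauer varieties of all $D_j$ with $j\neq i$. By Amitsur's theorem \cite{Ami55}, the Brauer classes split by this extension are those in the span of these $[D_j]$. So $D_i$ is not split. Passing further to the function field of the variety of right ideals of reduced dimension $2$ in $D_i$ makes its index equal to $2$, by \cite{Bla91}.

We have obtained a reducing field $E_0$ for $D_i$ which splits all other $D_j$. Hence the steps of the tower which belong to these $D_j$ are of type $(3)$ in Proposition~\ref{P:tower}. All other steps are of type $(1)$ or $(2)$. Therefore $h_{F'}$ is anisotropic.
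\end{proof}

\begin{thm}\label{T:unit}
Let $(K_i)_{i\in J}$ be a linearly disjoint family of quadratic field extensions of $F$, with compositum $\mathcal K$. For $i\in J$, let $D_i$ be a central $K_i$-division algebra with a $K_i/F$-unitary involution which remains a division algebra over $\mathcal K$. Let $m_i\in\nat^+\cup\{\infty\}$, and assume that $m_i$ is not an odd number greater than $1$ if $D_i=K_i$. Then there is a field extension $F'/F$ such that each $(D_i)_{F'}$ is a division algebra and
\[u\big((D_i)_{F'}/F'\big)=m_i\qquad\text{for all }i\in J.\]
If $\car F=0$, then one can further achieve that $\I^4F'=0$.
\end{thm}
\begin{proof}
We construct $F'$ as in the proof of Theorem~\ref{T:symp}, using the unitary involutions, and with $4$-fold instead of $5$-fold Pfister forms.

After scalar extension to $\mathcal K$, every step is either rational or the quadric of a $4$-fold Pfister form. By Theorem~\ref{T:merkurjev}, $D_i$ remains a division algebra over the field $\mathcal K\otimes_FF'$. Hence $(D_i)_{F'}$ is a division algebra. Its unitary $u$-invariant is at most $m_i$, with equality if $m_i=1$.

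Let $m_i\geq2$, let $h$ be one of the generic forms over $D_i$, and enlarge $F$ as in Remark~\ref{R:several}. Consider the Weil restriction to $F$ of the Severi--Brauer variety of $D_i$. Let $E_0$ be its function field over the compositum of the $K_j$ with $j\neq i$. Then $K_i\otimes_FE_0$ is a field which splits $D_i$, so $E_0$ is a reducing field for $D_i$. As $E_0$ contains $K_j$ for $j\neq i$, the steps belonging to $D_j$ are of type $(3)$. By Proposition~\ref{P:tower}, $h_{F'}$ is anisotropic.
\end{proof}

\begin{cor}
There is a field with $\I^5=0$ over which every element of $\nat^+\cup\{\infty\}$ is the symplectic $u$-invariant of a biquaternion division algebra. There is a field with $\I^4=0$ over which every such element is the unitary $u$-invariant of a division algebra of degree $2$.
\end{cor}
\begin{proof}
Let $F=\mathbb Q(a_i,b_i,x_i,y_i\mid i\in\nat^+\cup\{\infty\})$ and $m_i=i$. Apply Theorem~\ref{T:symp} to the algebras $(a_i,b_i)_F\otimes_F(x_i,y_i)_F$, and Theorem~\ref{T:unit} to the algebras $(x_i,y_i)_{F(\sqrt{a_i})}$.
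\end{proof}

\begin{rem}
Some independence hypothesis is needed in Theorem~\ref{T:unit}. Let $F(\sqrt a,\sqrt b)/F$ be biquadratic. For every quadratic form $\varphi$ over $F$, the form $\la a,-b\ra\otimes\varphi$ is Witt equivalent to $(\la1,-b\ra\otimes\varphi)\perp-(\la1,-a\ra\otimes\varphi)$. It follows that
\[u\big(F(\sqrt{ab})/F\big)\leq u\big(F(\sqrt a)/F\big)+u\big(F(\sqrt b)/F\big).\]
\end{rem}

Finally, we prescribe the two invariants of one algebra at the same time.

\begin{thm}\label{T:pairs}
Let $D$ be a central $F$-division algebra of exponent $2$, and let $m,m'\in\nat^+$ with $m>5m'$. If $\deg D=2$, assume that $m'$ is even or equal to $1$. Then there is a field extension $F'/F$ such that $D_{F'}$ is a division algebra with $u^+(D_{F'})=m$ and $u^-(D_{F'})=m'$.
\end{thm}
\begin{proof}
Adjoin a generic form $h$ of orthogonal type of rank $m$ and a generic form $h'$ of symplectic type of rank $m'$. Let $F'$ be the top of a tower which kills the forms of these two types of rank $m+1$ and $m'+1$, respectively. By Proposition~\ref{P:index}, $D_{F'}$ is a division algebra.

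We apply Proposition~\ref{P:tower} twice. For $h$, the reducing field splits $D$, so all steps are of type $(1)$ or $(3)$. For $h'$, we may assume that $m'\geq2$, and all steps are of type $(1)$ or $(4)$. Hence both forms are anisotropic over $F'$.
\end{proof}

\begin{rem}
The classical cases are true exceptions. There, a form of rank $3$ corresponds to a neighbour of the Pfister form given by a suitable form of rank $4$. If the former is anisotropic, then so is the latter, and hence the $u$-invariant is never $3$. Our method does not decide which larger odd values occur in these cases. Nor do we claim that the factor $5$ in Theorem~\ref{T:pairs} is optimal.
\end{rem}

\end{document}
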